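\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=red]{hyperref}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\cl}{{\operatorname{cl}}}
\newcommand{\tcl}{{\widetilde{\operatorname{cl}}}}
\newcommand{\AJ}{\operatorname{AJ}}
\newcommand{\cont}{{\operatorname{cont}}}
\newcommand{\colim}{\varinjlim}
\newcommand{\by}{\xrightarrow}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rque}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Rational injectivity of cycle class maps]{On the rational injectivity of the $l$-adic cycle class maps}
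\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Tate conjecture and the Bloch--Beilinson conjecture on the $l$-adic Abel--Jacobi map, assumed only for smooth projective varieties over $\Q$, imply that the tame cycle class map has torsion kernel for all smooth varieties over all finitely generated fields of characteristic $0$. This answers a question of Kahn. An unconditional comparison of tame and continuous cohomology extends the conclusion to Jannsen's original map for projective varieties in codimension $\le 3$, and for all smooth varieties in Kronecker dimension $\le 3$. In positive characteristic, the same conclusions follow from Beilinson's conjecture alone.
\end{abstract}
\subjclass[2020]{14C25, 14F20}
\keywords{$l$-adic cohomology, cycle class map, Abel--Jacobi map}
\maketitle

\tableofcontents

\section{Introduction}

\subsection{Two cycle class maps}
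Let $V$ be a smooth variety over a finitely generated field $K$, and let $l$ be a prime invertible in $K$. Jannsen's cycle class map $\cl^n_V$ \cite{J88} is a composition
\[
CH^n(V)\otimes\Z_l\by{\tcl^n_V}\tilde H^{2n}(V,\Z_l(n))\by{\gamma}H^{2n}_\cont(V,\Z_l(n)).
\]
The middle term is \emph{tame} cohomology, the direct limit of the cohomology groups of the arithmetic models of $V$ \cite[\S 11]{J90}. Jannsen asked whether $\Ker\cl^n_V$ is torsion when $V$ is projective; see also \cite{Ra}. This kernel need not be zero \cite{SS,AS,CTS}.

Kahn \cite{K} asks whether a positive answer follows from known conjectures. In characteristic $p$, he deduces from the Tate and Beilinson conjectures that $\Ker\tcl^n_V$ has finite exponent \cite[Th. 5.1]{K}. He leaves characteristic $0$ open. The natural candidates there are the following statements, for all $n$ and all smooth projective $\Q$-varieties $X$, with $G=\operatorname{Gal}(\bar\Q/\Q)$.

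\begin{description}
\item[(T)] (Tate) The map $CH^n(X)\otimes\Q_l\to H^{2n}(\bar X,\Q_l(n))^G$ is surjective.
\item[(B)] (Bloch--Beilinson, cf. \cite[\S 5]{Be}, \cite[\S 5]{BK}) The Abel--Jacobi map
\[CH^n(X)_{\hom}\otimes\Q_l\to H^1(G,H^{2n-1}(\bar X,\Q_l(n)))\]
is injective.
\end{description}

A model of $V$ is an open variety, even if $V$ is projective. Since (T) and (B) do not assert that any map is bijective, the usual d\'evissage from projective to open varieties is not available. Kahn therefore suggests in \cite[\S 5.7]{K} that a further ingredient, such as a Weil-\'etale theory, may be needed. Our main result is that none is needed for rational injectivity.

Write $\delta(K)$ for the Kronecker dimension of $K$: its transcendence degree over the prime field, increased by $1$ in characteristic $0$.

\begin{thm}\label{main}
Assume {\rm (T)} and {\rm (B)}. Let $V$ be a smooth variety over a finitely generated field $K$ of characteristic $0$.\\
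a) For every $n$, the kernel of $\tcl^n_V$ is torsion and $CH^n(V)$ has finite rank.\\
b) The kernel of $\cl^n_V$ is torsion if $\delta(K)\le 3$, or if $V$ is projective and $n\le 3$.
\end{thm}

In particular, (T) and (B) answer Jannsen's question for all surfaces and threefolds over all finitely generated fields of characteristic $0$. Part a) rests on Theorem \ref{open}, which extends (B) to open varieties. For that extension (B) is necessary, and so is (T) if one grants the surjectivity conjecture of Bloch and Kato (Proposition \ref{converse}).

Part b) needs a second idea, because $\gamma$ involves an $l$-adic completion and could kill a cycle class of infinite order. We prove without any conjecture that its kernel lies, up to torsion, in the fourth step of the Leray filtration (Theorem \ref{L4}). This settles \cite[Question 1.1]{K} in codimension $\le 3$:

\begin{thm}\label{comp}
Let $V$ be a smooth projective variety over any finitely generated field of characteristic $\ne l$. If $n\le 3$, then $\Ker\tcl^n_V\otimes\Q=\Ker\cl^n_V\otimes\Q$.
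\end{thm}

These results have two limits. In characteristic $0$, I obtain no bound on the exponent of the kernels. I also prove nothing about $\cl^n_V$ itself when both $n$ and $\delta(K)$ are $\ge 4$. (A passage from $\tcl$ to $\cl$ in characteristic $p$ is indicated in \cite[Rem. 5.7]{K}; it is not used here.)

\subsection{Earlier work}
Spreading a cycle out over a number field, and then applying the Hodge conjecture and the injectivity of the complex Abel--Jacobi map, is a known way to obtain a Bloch--Beilinson filtration: see Lewis \cite{Le}, M. Saito \cite{Sa} and, for the passage to open varieties, Kerr--Lewis \cite{KL}. Theorem \ref{open} is an $l$-adic counterpart of that passage. Moonen's theorem that (T) implies the semi-simplicity of Galois representations \cite{Mo} takes the place of polarisations.

The study of Abel--Jacobi maps through localisation sequences and weights goes back to Jannsen \cite[\S 9]{J90}. The standard conjectures are used to move a cycle onto the support of its class in Voisin \cite{Vo}. Our comparison theorem starts from Kahn's observation that $\Ker\gamma$ is divisible \cite[Lemma 3.1]{K}.

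\subsection{Contents}
Section \ref{sgen} collects lemmas on supports and on the Leray filtration. Section \ref{stame} compares tame and continuous cohomology. Section \ref{szero} proves Theorem \ref{main}. In Section \ref{sp} we show that, in characteristic $p$, its conclusions follow from Beilinson's conjecture without Tate's. They therefore follow from the Bloch--Beilinson--Murre conjectures, a converse to \cite[Lemma 2.7]{J94} about which Kahn asks in \cite[\S 1.1]{K}. We end with examples in every Kronecker dimension, using the Tate conjecture for abelian varieties over finite fields.

\subsection{Notation}
A variety is a separated scheme of finite type over a field. It need not be geometrically connected, so (T) and (B) cover varieties over all number fields. Smooth varieties are taken connected when convenient. We put
\[A^n(V)=CH^n(V)\otimes\Q_l\]
and write $\cl,\tcl$ also for the induced maps on this space.

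The letter $k$ denotes $\Q$ or a finite field of characteristic $\ne l$, and $G$ its absolute Galois group. Galois cohomology is continuous. For a $k$-variety $U$ we put $\bar U=U\otimes_k\bar k$ and $H^i(\bar U)=H^i(\bar U,\Q_l)$.

Let $U$ be smooth. The class of $z\in A^n(U)$ in $H^{2n}(\bar U)(n)$ is written $[z]$, and $A^n(U)_0$ is the kernel of $z\mapsto[z]$. Let $F^\bullet$ be the Hochschild--Serre filtration on $H^{2n}_\cont(U,\Z_l(n))\otimes\Q$. The cycle class induces the Abel--Jacobi map
\[\AJ_U:A^n(U)_0\to F^1/F^2\subseteq H^1(G,H^{2n-1}(\bar U)(n)).\]
It commutes with pull-backs, and with correspondences between smooth projective varieties.

A \emph{model} of $V/K$ is a smooth separated morphism of finite type $f:\sV\to S$ with generic fibre $V$. Here $S$ is integral with function field $K$, and is smooth, separated and of finite type over $\Z[1/l]$ or $\F_p$. Then
\[\tilde H^i(V,\Z_l(n))=\colim\nolimits_{S'}H^i(\sV\times_SS',\Z_l(n)),\]
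where $S'$ runs through the dense open subsets of $S$. Replacing $S$ by such an $S'$ is called shrinking $S$.

We use the category $D^b_c(S,\Z_l)$ of \cite{Ek}. On a scheme of finite type over $\Z[1/l]$, the cohomology groups of its objects are finitely generated $\Z_l$-modules, by the corresponding finiteness with finite coefficients (cf. \cite[Th. 1.2]{K}).

\section{Some general facts}\label{sgen}

\subsection{Supports}\label{ssupp}
Let $X$ be a connected smooth projective $k$-variety of dimension $d$. Let $Z\subsetneq X$ be closed, and put $U=X-Z$ and
\[I^i=\Ker(H^i(\bar X)\to H^i(\bar U)).\]
The first lemma is Deligne's weight argument \cite[\S 8.2]{D74}.

\begin{lemma}\label{weights}
There are finitely many connected smooth projective varieties $Y_j$, of dimensions $d-c_j<d$, and morphisms $u_j:Y_j\to Z$, such that for every $i$ the cokernel of
\begin{equation}\label{gysin}
\bigoplus_jH^{i-2c_j}(\bar Y_j)(-c_j)\to H^i_{\bar Z}(\bar X)
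\end{equation}
has weights $>i$. The left hand side has image $I^i$ in $H^i(\bar X)$.
\end{lemma}

\begin{proof}
By \cite{dJ}, there is a proper hypercovering $Z_\bullet\to Z$ with smooth projective terms, where $Z_0=\coprod Y_j$ is a union of alterations of the irreducible components of $Z$. In the spectral sequence $E_1^{a,b}=H^b(\bar Z_a)\Rightarrow H^{a+b}(\bar Z)$, the term $E_1^{a,b}$ is pure of weight $b$. So the kernel of $H^m(\bar Z)\to H^m(\bar Z_0)$ has weights $<m$. Take $m=2d-i$ and dualise to get the first claim. The second follows because $H^i(\bar X)$ is pure of weight $i$.
\end{proof}

\begin{lemma}\label{proj}
Suppose that homological and numerical equivalence agree, with rational coefficients, on all smooth projective $k$-varieties. Then there is a correspondence $e\in CH^d(X\times X)\otimes\Q$ such that\\
a) $e$ acts as the identity on every $I^i$;\\
b) $(ez)|_U=0$ for every $z\in A^n(X)$.
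\end{lemma}

\begin{proof}
Push-forward along the $u_j$ is a morphism of rational Chow motives $u:M\to h(X)$, where $M$ is a sum of Tate twists of the $h(Y_j)$. By the hypothesis and \cite{J92}, homological motives form a semi-simple abelian category. Hence there is a morphism of Chow motives $v:h(X)\to M$ such that $uvu$ is homologically equivalent to $u$. Put $e=uv$. Then a) follows from Lemma \ref{weights}, and b) holds because $ez$ is pushed forward from the $Y_j$.
\end{proof}

Now let $k=\Q$. Put
\[P=(H^{2n-1}(\bar X)/I^{2n-1})(n),\qquad R=\Ker(H^{2n}_{\bar Z}(\bar X)\to H^{2n}(\bar X))(n).\]
The localisation sequence $0\to P\to H^{2n-1}(\bar U)(n)\to R\to0$ gives an exact sequence
\begin{equation}\label{loc}
R^G\by{\partial}H^1(G,P)\to H^1(G,H^{2n-1}(\bar U)(n)).
\end{equation}

\begin{lemma}\label{ajsupp}
Let $y$ be a $\Q_l$-cycle of codimension $n$ on $X$, supported on $Z$, with $[y]=0$. Let $b\in R^G$ be its class with supports. Then the image of $\AJ_X(y)$ in $H^1(G,P)$ is $\partial b$, up to a universal sign.
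\end{lemma}

\begin{proof}
By comparison with Betti cohomology, $y$ is a $\Q_l$-combination of homologically trivial integral cycles supported on $Z$. So we may take $y$ integral. If $Z$ is the support of $y$, this is the description of the Abel--Jacobi map by extensions \cite[Lemma 9.4]{J90}. The general case follows by mapping the localisation sequence of that support to the one of $Z$.
\end{proof}

\subsection{The Leray filtration}
Let $V$ be smooth over a finitely generated field $K$, with model $f:\sV\to S$. By generic base change \cite[Th. finitude]{SGA}, we may shrink $S$ so that the sheaves $R^qf_*\Z_l$ are lisse and commute with base change. We always do so. Define
\[L^\nu\subseteq\tilde H^{2n}(V,\Z_l(n))\otimes\Q\]
as the image of $\colim_{S'}H^{2n}(S',\tau_{\le 2n-\nu}Rf_*\Q_l(n))$.

\begin{lemma}\label{lefschetz}
Suppose that $V$ is projective and $K$ is infinite. If $z\in A^n(V)$ and $\tcl(z)\in L^{n+1}$, then $\tcl(z)=0$.
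\end{lemma}

\begin{proof}
We may assume $1\le n\le d=\dim V$. Represent $z$ by a cycle. By Bertini's theorem, there is a smooth intersection $W$ of $d-n+1$ hyperplane sections which misses its support. Then $\tcl(z)$ restricts to $0$ on $W$. Shrink $S$ so that $f$ is projective and $W$ extends to a smooth projective family $g$ inside $\sV$. It suffices to show that the restriction map
\[r:\tau_{\le n-1}Rf_*\Q_l\to Rg_*\Q_l\]
has a left inverse.

Let $h$ be the hyperplane class and let $q\le n-1$. The composition of $\sH^q(r)$, the Gysin map and $h^{n-1-q}$ is $h^{d-q}$. This is an isomorphism by the hard Lefschetz theorem \cite[4.1.1]{D80}, so $\sH^q(r)$ has a left inverse. By \cite{D68}, both complexes are sums of their shifted cohomology sheaves. Hence there is a morphism $s$ in the opposite direction such that $sr$ is the identity on cohomology sheaves. Then $sr$ is an isomorphism.
\end{proof}

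In characteristic $0$, put $k=\Q$, $U=\sV\otimes\Q$ and $\varepsilon=2$. In characteristic $p$, let $k$ be a finite subfield of $K$, and put $U=\sV$ and $\varepsilon=1$. In both cases $U$ is a smooth $k$-variety. Cycles on $V$ extend to $\sV$, hence to $U$, by taking closures.

\begin{lemma}\label{artin}
Let $z$ be a $\Q_l$-cycle of codimension $n$ on $V$ with $\tcl(z)\in L^{\delta(K)+1}$. After shrinking $S$, the class of its extension to $U$ lies in $F^\varepsilon$.
\end{lemma}

\begin{proof}
Let $S_0$ be the base of $U$, that is $S\otimes\Q$ or $S$, and let $m=\dim S_0$. Then $\delta(K)+1=m+\varepsilon$. After shrinking, $S_0$ is affine and the class comes from $H^{2n}_\cont(S_0,C)$, where $C=\tau_{\le 2n-m-\varepsilon}Rf_*\Q_l(n)$. By Artin's affine vanishing theorem, $H^j(\bar S_0,C)=0$ for $j>2n-\varepsilon$. So all of $H^{2n}_\cont(S_0,C)$ lies in the step $F^\varepsilon$ of its Hochschild--Serre filtration. This filtration is functorial in $C$.
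\end{proof}

\section{Tame and continuous cohomology}\label{stame}

No conjecture is used in this section. A $\Z_l$-module is \emph{reduced} if it has no nonzero divisible submodule. Finitely generated modules are reduced, and so are direct sums of reduced modules.

\subsection{Residues}
Let $S$ be a connected regular separated scheme of finite type over $\Z[1/l]$, with function field $K$. For $C\in D^b_c(S,\Z_l)$, put $\tilde H^i(K,C)=\colim_{S'}H^i(S',C)$.

\begin{prop}\label{reduced}
Suppose that the cohomology sheaves of $C$ are lisse and vanish in negative degrees. Put $T=\sH^0(C)$.\\
a) $\tilde H^i(K,C)$ is reduced for $i\le2$.\\
b) $\tilde H^3(K,C)$ is reduced if, at every closed point $s\in S$, Frobenius has no nonzero fixed vector in $T_{\bar s}(-2)$.
\end{prop}

\begin{proof}
Let $i\le 2$, or let $i=3$ and assume the hypothesis of b). We use Gabber's absolute purity theorem \cite{Fu} in the following form: if $\iota$ is the inclusion of a regular locally closed subscheme of pure codimension $c$, then $\iota^!C\simeq\iota^*C(-c)[-2c]$.

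We first show that
\begin{equation}\label{semi}
H^{i+1}_W(S,C)=0\quad\text{for every closed $W\subset S$ of codimension $\ge2$.}
\end{equation}
Stratify $W$ by connected regular locally closed subschemes $W_j$, of codimensions $c_j\ge2$ in $S$. By purity and the exact sequences for supports, it is enough that every $H^{i+1-2c_j}(W_j,C(-c_j))$ vanish. The degree is negative unless $i=3$ and $c_j=2$. In that case the group is $H^0(W_j,T(-2))$. It embeds in the Frobenius invariants of the stalk at a closed point of $W_j$, which are $0$. This proves \eqref{semi}.

Next, purity along divisors gives residue maps, and we claim that
\begin{equation}\label{res}
H^i(S,C)\to\tilde H^i(K,C)\to\bigoplus_{x\in S^{(1)}}\tilde H^{i-1}(k(x),C(-1))
\end{equation}
is exact. Here the term at $x$ is computed on a regular dense open subset of the closure of $x$. Represent an element with zero residues by $a\in H^i(S-D,C)$, where $D\subsetneq S$ is closed. Choose a closed subset $W\subset D$, of codimension $\ge2$ in $S$, such that $D-W$ is a regular divisor in $S-W$. The residue of $a$ lies in $H^{i-1}(D-W,C(-1))$ and vanishes in the direct limit. So it is zero once $W$ is enlarged. By the Gysin sequence $a$ extends to $S-W$, and by \eqref{semi} it extends to $S$. This proves the claim.

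We now argue by induction on $i$, for all $(S,C)$ at once, the case $i<0$ being trivial. Since $i-1\le2$, the right hand term of \eqref{res} is reduced by a) in degree $i-1$. A divisible submodule of $\tilde H^i(K,C)$ therefore lies in the image of $H^i(S,C)$. This image is finitely generated, so the submodule is $0$.
\end{proof}

\subsection{The kernel of $\gamma$}

\begin{thm}\label{L4}
Let $V$ be any smooth variety over a finitely generated field $K$ of characteristic $\ne l$. Then $\Ker\gamma\otimes\Q\subseteq L^4$.
\end{thm}

\begin{proof}
We recall why $\Ker\gamma$ is divisible. With coefficients $\mu_l^{\otimes n}$, \'etale cohomology commutes with the limit over models. Hence any $a\in\Ker\gamma$ has zero reduction modulo $l$, and $a=lb$ for some $b$. Then $\gamma(b)$ is killed by $l$, so it is the Bockstein of some $c\in H^{2n-1}(V,\mu_l^{\otimes n})$. Subtracting from $b$ the Bockstein of $c$ in tame cohomology gives $b'\in\Ker\gamma$ with $lb'=a$.

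Let $f:\sV\to S$ be a model, and put
\[C'=(\tau_{\ge2n-3}Rf_*\Z_l(n))[2n-3].\]
Let $C$ be the cone of the morphism from the torsion subsheaf of $\sH^0(C')$ to $C'$. Its cohomology sheaves are lisse and vanish in negative degrees, and $T=\sH^0(C)$ is the torsion-free quotient of $R^{2n-3}f_*\Z_l(n)$.

The fibres of $f$ are smooth, so $T$ has weights $\ge-3$ at every closed point \cite[3.3.5]{D80}. Thus $T(-2)$ is torsion-free with weights $\ge1$, and Proposition \ref{reduced} b) applies. The divisible module $\Ker\gamma$ therefore maps to $0$ under
\[\tilde H^{2n}(V,\Z_l(n))\to\tilde H^3(K,C).\]
After tensoring with $\Q$, the complexes $C$ and $C'$ agree, and the kernel of this map is $L^4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comp}]
If $K$ is finite, $\gamma$ is an isomorphism. Otherwise, let $z\in A^n(V)$ with $\cl(z)=0$. By Theorem \ref{L4}, $\tcl(z)\in L^4\subseteq L^{n+1}$. So $\tcl(z)=0$ by Lemma \ref{lefschetz}. The other inclusion is clear.
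\end{proof}

\begin{rque}
The proof of Proposition \ref{reduced} stops at $i=4$, where the groups $H^1(W_j,C(-2))$ enter \eqref{semi}. They have no reason to vanish.
\end{rque}

\section{The case of characteristic $0$}\label{szero}

\subsection{Open varieties over $\Q$}

\begin{thm}\label{open}
Assume {\rm (T)} and {\rm (B)}. Then $\AJ_U$ is injective for every smooth $\Q$-variety $U$. Equivalently, an element of $A^n(U)$ whose class lies in $F^2$ is zero.
\end{thm}

\begin{proof}
We proceed in four steps.

1) \emph{Consequences of} (T). By \cite[Th. 1 and Rem. (i)]{Mo}, (T) implies that $G$ acts semi-simply on the cohomology of every smooth projective $\Q$-variety. The Poincar\'e pairing is then perfect on the $G$-invariants, and these are spanned by cycle classes. So homological and numerical equivalence agree, and Lemma \ref{proj} is available.

2) \emph{A homologically trivial lift.} We may assume $U$ connected. Compactify $U$ and apply \cite{dJ}. This gives a proper, surjective, generically finite morphism $\pi:U'\to U$, where $U'$ is open in a connected smooth projective variety $X$. The map $\pi^*$ is injective on $A^n(U)$, because $\pi_*\pi^*=\deg\pi$. So we may assume $U=X-Z$, and use the notation of \S\ref{ssupp}.

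Let $z_U\in A^n(U)_0$ satisfy $\AJ_U(z_U)=0$, and lift it to $z\in A^n(X)$. Then $[z]\in I^{2n}(n)$. By Lemma \ref{proj}, $z-ez$ is another lift of $z_U$, and its class is $0$. So we may assume $z\in A^n(X)_0$.

3) \emph{Correcting the Abel--Jacobi class.} Let $\xi$ be the image of $\AJ_X(z)$ in $H^1(G,P)$. It maps to $\AJ_U(z_U)=0$. By \eqref{loc}, $\xi=\partial b$ for some $b\in R^G$.

Consider \eqref{gysin} for $i=2n$, twisted by $n$. Its cokernel has weights $>0$, hence no invariants, so $b$ lies in its image. Its source is semi-simple, so $b$ is the image of an invariant element of
\[\bigoplus_jH^{2n-2c_j}(\bar Y_j)(n-c_j).\]
By (T) for the $Y_j$, this element is the class of a $\Q_l$-cycle. Its push-forward is a $\Q_l$-cycle $y$ supported on $Z$, whose class with supports is $b$. We have $[y]=0$ because $b\in R$. By Lemma \ref{ajsupp}, we may replace $z$ by $z\pm y$ and assume $\xi=0$. This does not change $z|_U$.

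4) \emph{Conclusion.} Since $\xi=0$, the class $\AJ_X(z)$ comes from $H^1(G,I^{2n-1}(n))$. The correspondence $1-e$ kills $I^{2n-1}$, so
\[\AJ_X(z-ez)=(1-e)\AJ_X(z)=0.\]
By (B), $z=ez$. Hence $z_U=(ez)|_U=0$.
\end{proof}

\subsection{Function fields}
The following statement is more precise than Theorem \ref{main} a).

\begin{thm}\label{length}
Assume {\rm (T)} and {\rm (B)}, and let $V/K$ be as in Theorem \ref{main}. If $z\in A^n(V)$ and $\tcl(z)\in L^{\delta(K)+1}$, then $z=0$.
\end{thm}

\begin{proof}
By Lemma \ref{artin}, $z$ is the restriction of an element of $A^n(U)$ whose class lies in $F^2$, where $U$ is a smooth $\Q$-variety. That element is $0$ by Theorem \ref{open}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
a) By Theorem \ref{length}, $\tcl$ is injective on $A^n(V)$. This means that $\Ker\tcl^n_V$ is torsion. Every cycle on $V$ extends to a fixed model $\sV$, so the image of $\tcl$ lies in the image of $H^{2n}(\sV,\Q_l(n))$, which is finite-dimensional (cf. \cite[Th. 2.4]{K}). Hence $\dim A^n(V)<\infty$.

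b) Let $z\in A^n(V)$ with $\cl(z)=0$. If $\delta(K)\le3$, Theorem \ref{L4} gives $\tcl(z)\in L^4\subseteq L^{\delta(K)+1}$, so $z=0$ by Theorem \ref{length}. If $V$ is projective and $n\le3$, combine a) with Theorem \ref{comp}.
\end{proof}

Here is an analogue of \cite[Cor. 5.2]{K}, in every codimension.

\begin{cor}\label{affine}
Assume {\rm (T)} and {\rm (B)}. If $V$ is a smooth affine variety over a finitely generated field $K$ of characteristic $0$, then $CH^n(V)$ is torsion for $2n>\dim V+\delta(K)$.
\end{cor}

\begin{proof}
We have $R^qf_*\Q_l=0$ for $q>\dim V$, so $L^{2n-\dim V}$ is the whole group. Apply Theorem \ref{length}.
\end{proof}

\begin{rque}
Chow groups agree rationally with \'etale motivic cohomology. So, under (T) and (B), Kahn's refined map $\beta^n_V$ also has torsion kernel in characteristic $0$. This kernel is divisible by \cite[Lemma 3.1]{K}, which gives the exact analogue of \cite[Th. 5.1 b)]{K}.
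\end{rque}

\subsection{A converse}
Bloch and Kato \cite[\S 5]{BK} also conjecture the following.

\begin{description}
\item[(S)] For every smooth projective $\Q$-variety $X$ and every $n$, the image of $\AJ_X$ contains the Selmer group $H^1_f(\Q,H^{2n-1}(\bar X)(n))$.
\end{description}

\begin{prop}\label{converse}
Suppose that, for every smooth $\Q$-variety $U$ and every $n$, the map $\AJ_U$ is injective on the homologically trivial part of $CH^n(U)\otimes\Q$.\\
a) Then $\AJ_U$ is injective on $A^n(U)_0$. In particular {\rm (B)} holds.\\
b) If {\rm (S)} holds, so does {\rm (T)}.
\end{prop}

\begin{proof}
a) Choose a basis of $CH^n(U)\otimes\Q$ consisting of classes of integral subvarieties. Suppose that the cycle classes of some of them, $Z_0,\dots,Z_r$, satisfy a $\Q_l$-linear relation modulo $F^2$ in which $Z_0$ occurs. On $U'=U-\bigcup_{i\ge1}Z_i$, the class of $Z_0$ lies in $F^2$. By hypothesis $Z_0$ vanishes in $CH^n(U')\otimes\Q$. So it is a rational combination of $Z_1,\dots,Z_r$ in $CH^n(U)\otimes\Q$, a contradiction.

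b) Let $Y$ be smooth projective over $\Q$, let $H=H^{2m}(\bar Y)(m)$, and let $t\in H^G$. Choose an elliptic curve $E/\Q$ with origin $o$ and a rational point $x$ of infinite order. Put $M=H^1(\bar E)(1)$. The class $\kappa=\AJ_E(x-o)$ is, up to sign, the Kummer class of $x$. It lies in $H^1_f(\Q,M)$, and it is nonzero by the Mordell--Weil theorem.

Write $t\otimes\kappa$ for its image under the map $M\to H\otimes M$ defined by $t$. Selmer groups are functorial, so (S) gives $z\in A^{m+1}(Y\times E)_0$ with $\AJ(z)=t\otimes\kappa$.

The class $\kappa$ vanishes on $E-\{x,o\}$. Hence $\AJ(z)$ vanishes on $Y\times(E-\{x,o\})$, and so does $z$ by a). We may thus write
\[z=a\times(x-o)+a'\times o,\qquad a,a'\in A^m(Y).\]
Pushing forward to $Y$ shows that $[a']=0$. The Abel--Jacobi class of $a'\times o$ has no component in the K\"unneth summand $H\otimes M$. Therefore $(t-[a])\otimes\kappa=0$ in $H^1(G,H\otimes M)$.

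Suppose that $w=t-[a]$ is nonzero. It defines an injection $M\to H\otimes M$, whose cokernel is pure of weight $-1$ and so has no invariants. Then $H^1(G,M)\to H^1(G,H\otimes M)$ is injective, which contradicts $\kappa\neq0$. Hence $t=[a]$.
\end{proof}

Thus, granting (S), the conjunction of (T) and (B) is \emph{equivalent} to the injectivity of the Abel--Jacobi map for all smooth $\Q$-varieties.

\section{The case of positive characteristic}\label{sp}

\subsection{Beilinson's conjecture}
Let $p\ne l$ be a prime. Beilinson's conjecture is the following statement.

\begin{description}
\item[(B$_p$)] Rational and numerical equivalence agree, with rational coefficients, on all smooth projective $\F_p$-varieties.
\end{description}

\begin{thm}\label{charp}
Assume {\rm (B$_p$)}. Then the conclusions of Theorems \ref{main} and \ref{length} and of Corollary \ref{affine} hold over all finitely generated fields of characteristic $p$.
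\end{thm}

\begin{proof}
Here $\varepsilon=1$ in Lemma \ref{artin}. So it suffices to prove that $A^n(U)_0=0$ for every smooth $\F_p$-variety $U$; the proofs of the three statements then apply unchanged.

By (B$_p$), homological and numerical equivalence agree, so Lemma \ref{proj} is available. As in step 2) of the proof of Theorem \ref{open}, we may assume that $U$ is open in a smooth projective $X$, and then $A^n(X)_0\to A^n(U)_0$ is surjective. By (B$_p$) again, the intersection pairing on $CH^*(X)\otimes\Q$ is a perfect pairing of finite-dimensional spaces. It remains perfect over $\Q_l$, and it factors through cohomology. Hence $A^n(X)_0=0$.
\end{proof}

The Bloch--Beilinson--Murre conjectures over $\F_p$, taken together with the standard conjectures as in \cite{J94}, include the following assertions for smooth projective $X$:
\begin{itemize}
\item homological and numerical equivalence agree;
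\item $CH^n(X)\otimes\Q$ has a finite decreasing filtration, stable under correspondences, whose first step is the homologically trivial part;
\item a correspondence which kills $H^{2n-\nu}(\bar X)$ kills the $\nu$-th graded piece.
\end{itemize}

\begin{cor}
These assertions imply the conclusions of Theorem \ref{charp}.
\end{cor}

\begin{proof}
They imply (B$_p$) by Soul\'e's Frobenius argument (cf. \cite[\S 4]{J94}), which we recall. The Frobenius endomorphism acts on $CH^n(X)$ by $p^n$. Its characteristic polynomial $\chi$ on $H^{2n-\nu}(\bar X)$ has integer coefficients, and its roots have absolute value $p^{n-\nu/2}$. The $\nu$-th graded piece is killed by $\chi(p^n)$, which is nonzero for $\nu\ge1$. So homologically trivial cycles are torsion.
\end{proof}

\subsection{Examples}
Let $k=\F_q$. A smooth projective $k$-variety is \emph{of abelian type} if its rational Chow motive lies in the thick rigid subcategory generated by Artin motives and motives of abelian varieties. Examples are abelian varieties, products of curves and smooth Fermat hypersurfaces.

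In this subsection only, we use the Tate conjecture for abelian varieties over finite fields: the map $A^n(B)\to H^{2n}(\bar B)(n)^G$ is surjective for every such $B$. By \cite{Mi}, it follows from the Hodge conjecture for CM abelian varieties, whose proof was announced in 2026; see \cite{HT} and the introduction of \cite{BJ}. By \cite{K03} (see \cite[Th. 5.4 and \S 5.4]{K}), it has these consequences for any $X$ of abelian type:
\begin{itemize}
\item $G$ acts semi-simply on $H^*(\bar X)$;
\item $A^n(X)\to H^{2n}(\bar X)(n)^G$ is bijective;
\item $CH^n(X)$ is the sum of a finitely generated group and a group of finite exponent.
\end{itemize}

As explained in \cite[\S 5.6]{K}, passing to a generic fibre is difficult because the subvarieties that are removed need not be of abelian type. For products we can replace them by varieties which are. The use of Honda's theorem for this purpose follows the treatment of the generalised Tate conjecture by Milne and Ramachandran \cite{MR}.

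\begin{thm}\label{examples}
Let $X$ and $Y$ be of abelian type over $k$, with $Y$ connected, and let $V=X_{k(Y)}$. Then $\Ker\tcl^n_V$ has finite exponent for every $n$. So does $\Ker\cl^n_V$ if $n\le3$ or $\dim Y\le3$.
\end{thm}

\begin{proof}
The group $CH^n(V)$ is a quotient of $CH^n(X\times Y)$, so its torsion subgroup has finite exponent \cite[Lemma 2.2]{K}. It remains to prove rational injectivity. By Lemma \ref{artin} and Theorems \ref{L4} and \ref{comp}, it suffices to prove the following claim: if $z\in A^n(X\times Y)$ and $[z]$ vanishes on $\bar X\times\bar S$ for some dense open $S\subseteq Y$, then $z|_V=0$.

Let $I^j=\Ker(H^j(\bar Y)\to H^j(\bar S))$. By the K\"unneth formula, $[z]\in(H^*(\bar X)\otimes I^*)(n)$. By Lemma \ref{weights}, $I^j=0$ for $j<2$. By the same lemma, every eigenvalue $\alpha$ of the geometric Frobenius on $I^j(1)$ is an algebraic integer whose conjugates have absolute value $q^{(j-2)/2}$.

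Each such $\alpha$ occurs in $H^{j-2}$ of a variety of abelian type. If $j=2$, it is a root of unity, and we take the spectrum of a finite extension of $k$. If $j>2$, write $\alpha=\beta^{j-2}$. Then $\beta$ is an algebraic integer whose conjugates have absolute value $q^{1/2}$. By \cite{Ho} it occurs in $H^1(\bar B)$ for some abelian variety $B/k$, and $\alpha$ occurs in $H^{j-2}(\bar B^{j-2})$.

By semi-simplicity, there is therefore a disjoint union $W$ of such varieties, with $G$-equivariant maps $H^{j-2}(\bar W)(-1)\to H^j(\bar Y)$ whose images are the $I^j$. By the Tate conjecture for $W\times Y$, these maps are induced by a $\Q_l$-cycle $\Gamma$ on $W\times Y$ of dimension $\dim Y-1$.

By semi-simplicity again, $[z]$ is the image under $1\times\Gamma$ of an invariant class in $H^{2n-2}(\bar X\times\bar W)(n-1)$. This class is $[w]$ for some $w\in A^{n-1}(X\times W)$. The cycle class map of $X\times Y$ is injective on $A^n$, so $z=(1\times\Gamma)_*w$.

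Let $D\subset Y$ be the image of the support of $\Gamma$. Then $z$ is supported on $X\times D$, and $\dim D<\dim Y$. Hence $z|_V=0$.
\end{proof}

\end{document}
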